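\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\lcm}{{\rm lcm}}
\def\FF{{\mathbb F}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}

\begin{document}
\title{Perfect evolution algebras and the Hasse principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle two arithmetic problems on perfect evolution algebras posed by Kaygorodov, Mart\'in Gonz\'alez and Viruel. We show that the Hasse principle holds for isomorphism of these algebras over a number field $K$ if and only if $1$ is the only root of unity of odd order in $K$. In particular it holds over $\QQ$, where it was expected to fail. Whenever it fails, it already fails for simple algebras. It holds over every number field in dimension at most $5$, and we give an explicit counterexample of dimension $6$ over $\QQ(\sqrt{-3})$. We also prove the PORC conjecture of the same authors: the number of perfect evolution algebras of dimension $n$ over $\FF_q$ is a polynomial in $q$ on each residue class modulo an explicit integer. The same is true for simple algebras, and for algebras with any prescribed quasi-order of reachability.
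\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

For a class of finite dimensional algebras defined over arbitrary fields, two arithmetic questions come up naturally. Over a number field, one asks whether an algebra is determined by its completions; this is the Hasse principle. Over a finite field $\FF_q$, one asks how the number of algebras of a given dimension depends on $q$. Following Higman \cite{Hi}, a function of the prime power $q$ is called PORC if it agrees with a polynomial on each residue class modulo some fixed integer. We answer both questions for perfect evolution algebras.

Evolution algebras were introduced by Tian and Vojt\v{e}chovsk\'y \cite{TV,Ti} as a model of non-Mendelian inheritance. For a matrix $M=(\omega_{ij})\in M_n(K)$, the evolution algebra $A(M)$ has a basis $e_1,\dots,e_n$, called natural, with
$$e_ie_j=0\quad (i\neq j),\qquad e_i^2=\sum_j\omega_{ij}e_j .$$
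It is {\it perfect} if it equals its square, that is, if $M$ is invertible. Its graph $\Gamma(M)$ has vertices $1,\dots,n$ and an arrow $i\to j$ whenever $\omega_{ij}\neq0$. Elduque and Labra proved that the natural basis of a perfect algebra is unique up to order and scalars \cite{EL1}, and described the automorphism group scheme by means of the graph \cite{EL2}. The simple evolution algebras are the perfect ones whose graph is strongly connected \cite{CSV}.

Perfect evolution algebras can have any finite group as their automorphism group \cite{CLTV}, and torsors under finite group schemes often violate the Hasse principle. In their survey, Kaygorodov, Mart\'in Gonz\'alez and Viruel \cite{KMV} raise the local--global problem over $\QQ$. They note that the principle holds for the two-dimensional cyclic algebras, expect it to fail in general, and report that they could not produce an explicit pair. Over finite fields, Wei and Zou \cite{WZ} expressed the number $N_n(q)$ of isomorphism classes of perfect $n$-dimensional evolution algebras as a number of orbits of the monomial group, derived a counting formula, and made it explicit for $n\leq4$. That $N_n(q)$ is PORC for every $n$ is Conjecture 8 of \cite{KMV}.

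The paper is organized as follows. In Section \ref{s.coh} we classify perfect evolution algebras by a cohomology group of the graph, and compute this group. Section \ref{s.hasse} determines the number fields over which the Hasse principle holds. Section \ref{s.porc} proves the PORC conjecture, and closes with some questions.

\subsection{{\sc The results}}

For a $K$-algebra $A$ and a field extension $L$ of $K$ we write $A_L=A\otimes_KL$. Our first main result is the following (Theorem \ref{t.hasse}).

\begin{theorem}
For a number field $K$, the following are equivalent.
\begin{enumerate}
\item The only root of unity of odd order in $K$ is $1$.
\item If $A,B$ are perfect evolution $K$-algebras and $A_{K_v}\cong B_{K_v}$ for all $v$ in a set of finite places of density one, then $A\cong B$.
\item If $A,B$ are simple evolution $K$-algebras and $A_{K_v}\cong B_{K_v}$ for every place $v$, then $A\cong B$.
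\end{enumerate}
Moreover, {\rm (2)} holds over every number field for algebras of dimension at most $5$.
\end{theorem}

Condition (1) holds for every number field with a real place. Hence the pair of $\QQ$-algebras sought in \cite{KMV} does not exist. The reason is that the forms of a connected algebra are governed by one group of power classes $K^\times/K^{\times m}$, with $m$ odd. The symmetries of the graph may act on this group in a complicated way, but one can average over them, and then recover the average from its local images by using characters.

The bound on the dimension is sharp. Let $C_b(c)$ be the simple algebra with $e_i^2=e_{i+1}$ for $i<b$ and $e_b^2=ce_1$. If $\zeta$ is a primitive cube root of unity and $z=7(2+3\zeta)$, then
$$C_6(z^{7}\cdot197^9)\qquad\text{and}\qquad C_6(z^{28}\cdot197^9)$$
are isomorphic over every completion of $\QQ(\zeta)$, but not over $\QQ(\zeta)$ (Example \ref{e.six}).

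For the second result, attach to $A(M)$ the quasi-order in which $i\preceq j$ if there is an oriented path, possibly of length $0$, from $i$ to $j$ in $\Gamma(M)$. Put
$$m_n=\lcm(1,2,\dots,n)\cdot\lcm(2^1-1,2^2-1,\dots,2^n-1).$$
We prove the PORC conjecture in the following stronger form (Theorem \ref{t.porc} and Corollary \ref{c.porc}).

\begin{theorem}
Let $P$ be a quasi-order on $n$ points. The number of isomorphism classes of perfect evolution $\FF_q$-algebras with quasi-order isomorphic to $P$ is a polynomial in $q$ on each residue class modulo $m_n$. In particular, so are $N_n(q)$ and the number of simple evolution $\FF_q$-algebras of dimension $n$.
\end{theorem}

\subsection{Notations and conventions}

Algebras are finite dimensional. Graphs are oriented and may have loops; a graph is connected if its underlying unoriented graph is. For a field $L$, we write $L^{\times m}$ for the group of $m$-th powers in $L^\times$, and $(L^\times)^s$ for the direct product of $s$ copies of $L^\times$. The group of $m$-th roots of unity in an algebraic closure is $\mu_m$. Density means Dirichlet density. For Kummer theory, Hensel's lemma and Chebotarev's theorem we refer to \cite{N}.

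\section{Perfect evolution algebras and cohomology}\label{s.coh}

In this section we describe the algebras with a given graph as the orbits of the automorphism group of the graph on a cohomology group. Descriptions of this form are used by Iovanov and Koffi \cite{IK} for deformations of incidence algebras, and for matrices up to diagonal conjugation. Here the coboundary has to be twisted by a square.

We start with the uniqueness of natural bases \cite{EL1,BCS}, and recall its short proof. A matrix is {\it monomial} if it has exactly one non-zero entry in each row and column. For such a matrix $g$, let $g^{[2]}$ be obtained by squaring all entries. The map $g\mapsto g^{[2]}$ is an endomorphism of the group of monomial matrices.

\begin{lemma}\label{l.mon}
Let $M,M'\in M_n(K)$ each have non-zero, pairwise non-proportional rows. Then every isomorphism $A(M')\to A(M)$ has a monomial matrix, and $A(M')\cong A(M)$ if and only if $M'=g^{[2]}Mg^{-1}$ for some monomial $g$.
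\end{lemma}
\begin{proof}
The image of multiplication by $\sum x_ie_i$ is spanned by those $e_i^2$ for which $x_i\neq0$. Hence the elements whose multiplication operator has rank one are exactly the non-zero multiples of the $e_i$. This gives the first claim. If $g$ is monomial, the vectors $f_i=\sum_jg_{ij}e_j$ form a natural basis of $A(M)$, and its structure matrix is $g^{[2]}Mg^{-1}$.
\end{proof}

The lemma applies to perfect algebras. The connected components of $\Gamma(M)$ decompose a perfect algebra $A(M)$ into a direct sum of perfect evolution algebras, which we call its {\it components}. The graph does not change under field extensions. So two perfect algebras become isomorphic over $L$ if and only if their components can be matched in pairs which become isomorphic over $L$.

\begin{definition}
Let $\Gamma$ be a graph with vertex set $V$ and arrow set $E$, and let $L$ be a field. We denote by $H^1(\Gamma,L^\times)$ the cokernel of
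$$\delta:(L^\times)^V\longrightarrow(L^\times)^E,\qquad (\delta t)_{i\to j}=t_i^2t_j^{-1}.$$
The non-zero entries of a matrix $M$ over $L$ with graph $\Gamma$ define a class $[M]\in H^1(\Gamma,L^\times)$.
\end{definition}

The group $\Aut(\Gamma)$ acts on $H^1(\Gamma,L^\times)$, compatibly with field extensions. In Lemma \ref{l.mon}, a diagonal matrix $g$ with entries $t_i$ multiplies $\omega_{ij}$ by $t_i^2t_j^{-1}$, and a permutation matrix renumbers the vertices. We obtain the following.

\begin{proposition}\label{p.orbits}
Isomorphic perfect evolution algebras have isomorphic graphs. If $M,M'\in\GL_n(L)$ have the same graph $\Gamma$, then $A(M)\cong A(M')$ if and only if $[M]$ and $[M']$ lie in the same $\Aut(\Gamma)$-orbit in $H^1(\Gamma,L^\times)$.
\end{proposition}

\subsection*{Connected graphs}

The kernel of $\delta$ is the group of diagonal automorphisms, which was computed in \cite{EL2}. The same computation gives the cokernel.

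\begin{lemma}\label{l.smith}
Let $\Gamma$ be the graph of a perfect evolution algebra of dimension $n$, and assume that $\Gamma$ is connected. There are integers $s\geq0$ and $m=m(\Gamma)\geq 1$, where $m$ divides $2^l-1$ for some $1\leq l\leq n$, and isomorphisms
$$(c,y):H^1(\Gamma,L^\times)\longrightarrow L^\times/L^{\times m}\times(L^\times)^s$$
which are given by the same Laurent monomials for all fields $L$.
\end{lemma}
\begin{proof}
Let $\partial:\ZZ^E\to\ZZ^V$ send the arrow $i\to j$ to $2[i]-[j]$, so that $\delta=\Hom(\partial,L^\times)$. Let $C$ be the cokernel of $\partial$. Some term in the expansion of the determinant of the structure matrix is non-zero, so every vertex $i$ lies on an oriented cycle of some length $l\leq n$. Then $(2^l-1)[i]=0$ in $C$. Thus $C$ is finite of odd order, and the two ends of any arrow generate the same subgroup of $C$. As $\Gamma$ is connected, $C$ is generated by any one vertex, and its order $m$ divides such a number $2^l-1$.

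The Smith normal form of $\partial$ therefore has diagonal entries $1,\dots,1,m$ and $s=|E|-n$ further zero columns. Applying $\Hom(-,L^\times)$ gives the statement.
\end{proof}

Let $\Gamma$ be as in the lemma. The kernel of $y$ is the kernel of $H^1(\Gamma,L^\times)\to H^1(\Gamma,\overline L^\times)$, so it is stable under $\Aut(\Gamma)$. Hence $\Aut(\Gamma)$ acts on the quotient $(L^\times)^s$, compatibly with field extensions. For $\eta\in(K^\times)^s$, let $S_\eta\subseteq\Aut(\Gamma)$ be the stabilizer of $\eta$, and for $L\supseteq K$ put
$$X_\eta(L)=\{x\in H^1(\Gamma,L^\times)\mid y(x)=\eta\}.$$
The group $S_\eta$ acts on $X_\eta(L)$, and $X_\eta(K)\to X_\eta(L)$ is equivariant. The coordinate $c$ identifies this map with the natural map $K^\times/K^{\times m}\to L^\times/L^{\times m}$.

\begin{corollary}\label{c.forms}
Let $M\in\GL_n(K)$ have connected graph $\Gamma$, and let $\eta=y([M])$.\\
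(i) If a perfect evolution $K$-algebra becomes isomorphic to $A(M)$ over some extension of $K$, then it is isomorphic to some $A(M')$ with graph $\Gamma$ and $[M']\in X_\eta(K)$. In particular, it becomes isomorphic to $A(M)$ over $\overline K$.\\
(ii) Two perfect algebras with graph $\Gamma$ and classes in $X_\eta(K)$ become isomorphic over $L$ if and only if the images of these classes in $X_\eta(L)$ lie in the same $S_\eta$-orbit.
\end{corollary}
\begin{proof}
(i) By Proposition \ref{p.orbits}, we can renumber the natural basis so that its matrix $M'$ has graph $\Gamma$, and $[M']=[M]$ over the given extension $L$. Since $(K^\times)^s\to(L^\times)^s$ is injective, $y([M'])=\eta$. The set $X_\eta(\overline K)$ has one element, which gives the last claim.

(ii) An element of $\Aut(\Gamma)$ which takes one element of $X_\eta(L)$ to another fixes $\eta$. Now apply Proposition \ref{p.orbits}.
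\end{proof}

\begin{example}\label{e.cycle}
Let $\Gamma$ be the oriented cycle of length $b$, with the scalar $\omega_i$ on the arrow $i\to i+1$, indices being taken modulo $b$. Put $m=2^b-1$ and
$$c(\omega)=\prod_{i=1}^b\omega_i^{2^{b-i}}.$$
Then $c(\delta t)=t_1^m$. By choosing $t_2,\dots,t_b$ successively, every $\omega$ can be brought to the form $(1,\dots,1,c)$, with $t_1$ arbitrary. So $c$ induces an isomorphism $H^1(\Gamma,L^\times)\cong L^\times/L^{\times m}$. The rotation $(\omega_i)\mapsto(\omega_{i+1})$ generates $\Aut(\Gamma)$, and it replaces $c(\omega)$ by $c(\omega)^2\omega_1^{-m}$. Hence, for the simple algebras $C_b(c)$ of the introduction, with $c,c'\in L^\times$,
$$C_b(c)\cong C_b(c')\quad\Longleftrightarrow\quad c'\in c^{2^i}L^{\times m}\ \text{ for some } i\geq0 .$$
\end{example}

\section{The Hasse principle}\label{s.hasse}

Throughout this section $K$ is a number field. The main theorem is the following.

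\begin{theorem}\label{t.hasse}
The following are equivalent.
\begin{enumerate}
\item The only root of unity of odd order in $K$ is $1$.
\item If $A,B$ are perfect evolution $K$-algebras and $A_{K_v}\cong B_{K_v}$ for all $v$ in a set of finite places of density one, then $A\cong B$.
\item If $A,B$ are simple evolution $K$-algebras and $A_{K_v}\cong B_{K_v}$ for every place $v$, then $A\cong B$.
\end{enumerate}
Moreover, {\rm (2)} holds for every $K$ when $\dim A\leq5$.
\end{theorem}

Before the proof, we note that completions may be replaced by residue fields. A matrix in $\GL_n(K)$ has an invertible reduction at all but finitely many places.

\begin{corollary}
Let $K$ satisfy {\rm (1)}, for instance $K=\QQ$, and let $M,M'\in\GL_n(K)$. If the reductions of $A(M)$ and $A(M')$ are isomorphic over the residue field at $v$ for a set of places $v$ of density one, then $A(M)\cong A(M')$.
\end{corollary}
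\begin{proof}
Consider each renumbering of $M'$ that has the same graph as $M$, and each component of this graph. The quotient of the two families of entries has coordinates $(c,y)$ as in Lemma \ref{l.smith}, which are Laurent monomials in the entries. Discard the finitely many places at which a non-zero entry or the determinant of $M$ or $M'$ is not a unit, those dividing one of the integers $m$, and those at which one of the $y\neq1$ reduces to $1$.

At a remaining place $v$, an isomorphism of the reductions gives a renumbering for which, on every component, $y=1$ and $c$ is an $m$-th power in the residue field. By Hensel's lemma $c\in K_v^{\times m}$. So the algebras are isomorphic over $K_v$, and the theorem applies.
\end{proof}

\subsection*{Proof of the theorem}

We need two lemmas from Kummer theory. They are standard, and we include the arguments.

\begin{definition}
A positive integer $m$ is {\it good} for $K$ if the map $K^\times/K^{\times m}\to F^\times/F^{\times m}$ is injective, where $F=K(\mu_m)$.
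\end{definition}

\begin{lemma}\label{l.good}
If $[K(\mu_m):K]$ is prime to $m$, or if $\mu_m\cap K=\{1\}$, then $m$ is good for $K$.
\end{lemma}
\begin{proof}
Let $a\in K^\times$ and $a=\beta^m$ with $\beta\in F$. Taking norms gives $a^{[F:K]}\in K^{\times m}$, which settles the first case.

In the second case consider the cocycle $h\mapsto h(\beta)/\beta$ of the abelian group $G=\Gal(F/K)$, with values in $\mu_m$. Let $\ell$ be a prime dividing $m$, and let $\kappa$ be the component of the cocycle in the $\ell$-primary part $U$ of $\mu_m$, written additively. Some $g\in G$ acts non-trivially on $\mu_\ell$, and then $g-1$ is bijective on $U$. From $\kappa(gh)=\kappa(hg)$ we get $(g-1)\kappa(h)=(h-1)\kappa(g)$. So $\kappa$ is the coboundary of $(g-1)^{-1}\kappa(g)$. Hence there is $\xi\in\mu_m$ with $\beta/\xi\in K$, and $a=(\beta/\xi)^m$.
\end{proof}

\begin{lemma}\label{l.cheb}
Let $m$ be good for $K$, let $Y$ be a finite subgroup of $K^\times/K^{\times m}$, and let $\Sigma$ be a set of finite places of density one. For every complex character $\chi$ of $Y$ there is $v\in\Sigma$ such that $\chi$ is trivial on the kernel of $Y\to K_v^\times/K_v^{\times m}$.
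\end{lemma}
\begin{proof}
We regard $\chi$ as a homomorphism to $\mu_m$. Let $N$ be obtained from $F=K(\mu_m)$ by adjoining the $m$-th roots of representatives of $Y$; it is Galois over $K$. Since $Y$ embeds in $F^\times/F^{\times m}$, Kummer theory gives $\tau\in\Gal(N/F)$ with $\tau(\sqrt[m]{a})=\chi(a)\sqrt[m]{a}$ for all $a\in Y$.

By Chebotarev's theorem there is $v\in\Sigma$, unramified in $N$, with a place $w$ above it whose Frobenius element is $\tau$. Then $\tau$ generates $\Gal(N_w/K_v)$, so $\mu_m\subseteq K_v$. If $a\in Y$ is an $m$-th power in $K_v$, all its $m$-th roots lie in $K_v$. They are fixed by $\tau$, and so $\chi(a)=1$.
\end{proof}

The next proposition is the positive half of the theorem.

\begin{proposition}\label{p.pos}
Let $A,B$ be perfect evolution $K$-algebras with $A_{K_v}\cong B_{K_v}$ for all $v$ in a set $\Sigma$ of finite places of density one. If $m(\Gamma)$ is good for $K$ for each component $\Gamma$ of the graph of $A$, then $A\cong B$.
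\end{proposition}
\begin{proof}
Group the components of $A$ and $B$ according to their isomorphism type over $\overline K$. By Corollary \ref{c.forms}(i), an isomorphism over $K_v$ matches only components of the same type. We may therefore treat one type at a time, and assume that
$$A=A_1\oplus\dots\oplus A_r,\qquad B=B_1\oplus\dots\oplus B_r,$$
with all components isomorphic over $\overline K$. By the same corollary, we may assume that they have the same graph $\Gamma$, and that the classes $x_i$ of $A_i$ and $x_i'$ of $B_i$ lie in one set $X_\eta(K)$. Write $S=S_\eta$ and $m=m(\Gamma)$. In the free abelian group with basis $\langle x\rangle$, $x\in X_\eta(K)$, consider
$$f=\sum_{i=1}^r\sum_{\sigma\in S}\langle\sigma x_i\rangle-\sum_{i=1}^r\sum_{\sigma\in S}\langle\sigma x_i'\rangle .$$

Let $v\in\Sigma$. By Corollary \ref{c.forms}(ii), the images in $X_\eta(K_v)$ of the $x_i$ and of the $x_i'$ can be matched in pairs lying in the same $S$-orbit. The sum $\sum_{\sigma\in S}\langle\sigma x\rangle$ depends only on the orbit of $x$. Hence $f$ maps to $0$ in the free abelian group on $X_\eta(K_v)$.

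Now identify $X_\eta(K)$ with $K^\times/K^{\times m}$, and let $Y$ be the finite subgroup generated by all $\sigma x_i$ and $\sigma x_i'$. Then $f$ is an element of the group ring $\ZZ[Y]$. By Lemma \ref{l.cheb}, each character $\chi$ of $Y$ factors through the image of $Y$ in $K_v^\times/K_v^{\times m}$ for some $v\in\Sigma$. Thus $\chi(f)=0$ for all $\chi$, and therefore $f=0$.

Finally, let $O$ be an $S$-orbit in $X_\eta(K)$. The sum of the coefficients of $f$ over $O$ is
$$|S|\cdot\bigl(\#\{i\mid x_i\in O\}-\#\{i\mid x_i'\in O\}\bigr).$$
So each orbit contains as many of the $x_i$ as of the $x_i'$, and $A\cong B$.
\end{proof}

For the negative half, we use an element of $K$ which becomes an $\ell$-th power in a cyclotomic extension.

\begin{proposition}\label{p.neg}
Suppose $\mu_\ell\subseteq K$ for an odd prime $\ell$. Then there are $b\geq1$ and $c,c'\in K^\times$ such that $C_b(c)$ and $C_b(c')$ are isomorphic over every completion of $K$, but not over $K$.
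\end{proposition}
\begin{proof}
We make four choices.

(a) Let $k$ be the least positive integer such that $\ell$ divides the order of $2$ modulo $\ell^k$. It exists because these orders are unbounded and divide $(\ell-1)\ell^{k-1}$, and it is at least $2$. Let $d$ be the order of $2$ modulo $\ell^{k-1}$, and put $u=2^d$. Then $\ell\nmid d$, $u\equiv1\pmod{\ell^{k-1}}$, and the order of $2$ modulo $\ell^k$ is $\ell d$.

(b) Let $r$ be a prime, unramified in $K$, such that $\ell$ divides the order of $2$ modulo $r$. It exists because, by Bang's theorem, for every $j\geq1$ there is a prime modulo which $2$ has order $\ell^j$. Note that $\ell\mid r-1$.

(c) Since $r$ is unramified in $K$, the extension $K(\mu_r)/K$ is cyclic of degree $r-1$ and totally ramified at every place above $r$. Write its subextension of degree $\ell$ as $K(\sqrt[\ell]{z})$, with $z\in K^\times$. Fix a place $\mathfrak r$ above $r$. The subextension is ramified at $\mathfrak r$ and $r\neq\ell$, so $\ell\nmid{\rm ord}_{\mathfrak r}(z)$.

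(d) By Dirichlet's theorem, choose a prime $p\equiv1\pmod{r^2}$ which is unramified in $K$, and such that $z$ is a unit at all places above $p$.

Let $b$ be the order of $2$ modulo $\ell^kr$, let $m=2^b-1$, and put
$$c=z^{m/\ell^k}p^{m/r},\qquad c'=z^{um/\ell^k}p^{m/r}.$$

We claim that at every place $v$, either $z\in K_v^{\times\ell}$ or $p\in K_v^{\times r}$. If $\mu_r\subseteq K_v$, the first holds by (c). This covers the infinite places, which are complex, and the places above $p$. If $v\mid r$, the second holds because $1+r^2\ZZ_r=(1+r\ZZ_r)^r$. At any remaining place, $p$ and $r$ are units and the multiplicative group of the residue field has order prime to $r$. So the second holds by Hensel's lemma, and the claim is proved.

If $z\in K_v^{\times\ell}$, then $c'/c=z^{(u-1)m/\ell^k}$ is an $m$-th power in $K_v$, since the exponent is a multiple of $m/\ell$. If $p\in K_v^{\times r}$, then $c^{2^d}/c'=p^{(u-1)m/r}$ is an $m$-th power in $K_v$. In both cases $C_b(c)$ and $C_b(c')$ are isomorphic over $K_v$, by Example \ref{e.cycle}.

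Suppose they are isomorphic over $K$, so that $c'\in c^{2^i}K^{\times m}$ for some $i$. The valuation at $\mathfrak r$ shows that $\ell^k$ divides $(u-2^i)\,{\rm ord}_{\mathfrak r}(z)$. Hence $2^i\equiv2^d\pmod{\ell^k}$, so $i\equiv d\pmod{\ell d}$ and $\ell\nmid i$. The valuation at a place above $p$ shows that $2^i\equiv1\pmod r$, so $\ell\mid i$ by (b). This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.hasse}]
(1)$\Rightarrow$(2) The integers $m(\Gamma)$ are odd, so they are good by Lemma \ref{l.good}, and Proposition \ref{p.pos} applies.

(2)$\Rightarrow$(3) Simple evolution algebras are perfect.

(3)$\Rightarrow$(1) This follows from Proposition \ref{p.neg}.

If $\dim A\leq5$, then by Lemma \ref{l.smith} each $m=m(\Gamma)$ is one of $1,3,5,7,15,31$. Each of these is prime to $\varphi(m)$, and hence to $[K(\mu_m):K]$. So it is good for every $K$, and Proposition \ref{p.pos} applies again.
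\end{proof}

\subsection*{Examples}

The first example shows that the bound $5$ cannot be improved.

\begin{example}\label{e.six}
Let $K=\QQ(\zeta)$, with $\zeta$ a primitive cube root of unity, and let $\ell=3$. In the proof of Proposition \ref{p.neg} we have $k=d=2$ and $u=4$, and we may take $r=7$. The element $\pi=2+3\zeta$ is a prime of norm $7$ with $\pi\equiv2\pmod3$. The Gauss sum of the cubic residue character modulo $\pi$ lies in $K(\mu_7)$, and its cube is $7\pi$ \cite[Chapter 9, \S4]{IR}. Since $7\pi=\pi^2\overline\pi$ is not a cube in $K$, we may take $z=7\pi$. We may also take $p=197=4\cdot49+1$. Then $b=6$ and $m=63$. So the simple algebras $C_6(z^7\cdot197^9)$ and $C_6(z^{28}\cdot197^9)$ violate the Hasse principle.
\end{example}

The second shows that perfectness is needed, even over $\QQ$. It uses the classical fact that one of $13$, $17$, $221$ is a square in each completion of $\QQ$.

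\begin{example}\label{e.nonperfect}
For $a=(a_1,a_2,a_3)\in(L^\times)^3$, let $D(a)$ have natural basis $e_i,f_i$ $(i\in\ZZ/3)$, with
$$e_i^2=e_i+e_{i+1},\qquad f_i^2=a_ie_i .$$
This algebra is not perfect, but Lemma \ref{l.mon} applies to it. The automorphisms of its graph are the three rotations. The loops force the scalars on the $e_i$ to be $1$, and rescaling $f_i$ multiplies $a_i$ by a square. So $D(a)\cong D(a')$ if and only if $a'$ is a cyclic permutation of $a$ modulo squares.

It follows that $D(13,17,221)$ and $D(17,13,221)$ are not isomorphic over $\QQ$. In $\RR$ and in each $\QQ_p$, one entry of the triple is a square, and then the other two agree modulo squares. Every permutation of such a triple agrees with a cyclic one modulo squares. So the two algebras are isomorphic over every completion of $\QQ$.
\end{example}

\section{Counting over finite fields}\label{s.porc}

For a quasi-order $P$ on $\{1,\dots,n\}$, let $N_P(q)$ be the number of isomorphism classes of perfect evolution $\FF_q$-algebras whose quasi-order is isomorphic to $P$. The main theorem of this section is the following.

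\begin{theorem}\label{t.porc}
For each residue class modulo $m_n$ there is a polynomial $f\in\QQ[x]$ such that $N_P(q)=f(q)$ for all prime powers $q$ in this class.
\end{theorem}

Summing over the isomorphism types of $P$, or taking the quasi-order in which all pairs are related, we obtain Conjecture 8 of \cite{KMV} and its analogue for simple algebras.

\begin{corollary}\label{c.porc}
The numbers of isomorphism classes of perfect, and of simple, evolution $\FF_q$-algebras of dimension $n$ are PORC, with modulus $m_n$.
\end{corollary}

\subsection*{Proof of the theorem}

As in \cite{WZ}, we count orbits of the monomial group, which acts by $g\cdot M=g^{[2]}Mg^{-1}$. Write $g=\sum_it_iE_{i,\sigma(i)}$, where the $E_{ij}$ are the matrix units and $\sigma$ is a permutation. Then
\begin{equation}\label{eq.action}
(g\cdot M)_{ij}=t_i^2t_j^{-1}\,\omega_{\sigma(i)\sigma(j)} .
\end{equation}
Let $l_1,\dots,l_r$ be the lengths of the cycles of $\sigma$, and let $a_k$ be the product of the $t_i$ along the $k$-th cycle. We call the $a_k$ the {\it cycle products} of $g$. The main point is that only boundedly many cycle products contribute to the count.

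\begin{lemma}\label{l.roots}
If $g$ fixes an invertible matrix, then $a_k^{m_n/l_k}=1$ for all $k$.
\end{lemma}
\begin{proof}
The hypothesis says that $g^{[2]}$ is similar to $g$. Let $l=\lcm(1,\dots,n)$. The matrix $g^l$ is diagonal, with entries $a_k^{l/l_k}$, and it is similar to $(g^{[2]})^l=(g^l)^2$. So squaring permutes the set of eigenvalues of $g^l$. This set has at most $n$ elements, so each eigenvalue $\lambda$ satisfies $\lambda^{2^j-1}=1$ for some $1\leq j\leq n$.
\end{proof}

Let $I(P)\subseteq M_n(\FF_q)$ be the incidence algebra of $P$, that is, the span of the $E_{ij}$ with $i\preceq j$. A matrix lies in $I(P)$ exactly when its quasi-order is contained in $P$. We call the classes of the equivalence relation $i\preceq j\preceq i$ the {\it blocks} of $P$, and we call $(i,j)$ a {\it strict pair} if $i\preceq j$ and $j\not\preceq i$. When $P$ is invariant under $\sigma$, let $\phi(g,P)$ be the number of invertible matrices in $I(P)$ fixed by $g$.

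\begin{lemma}\label{l.fixed}
Let $P$ be $\sigma$-invariant. Let $e$ be the number of $\sigma$-orbits $O$ of strict pairs such that $\prod_{(i,j)\in O}t_i^2t_j^{-1}=1$. Choose one block $B$ in each $\sigma$-orbit of blocks, let $h_B$ be the length of this orbit, and let $\gamma_B$ be the $B\times B$ submatrix of $g^{h_B}$. If $\gamma_B^{[2]}$ is similar to $\gamma_B$ for all chosen $B$, then
$$\phi(g,P)=q^e\prod_B|Z(\gamma_B)|,$$
where $Z(\gamma_B)$ is the centralizer of $\gamma_B$ in $\GL_{|B|}(\FF_q)$. Otherwise $\phi(g,P)=0$.
\end{lemma}
\begin{proof}
Write $I(P)=D\oplus J$, where $D$ is the product of the matrix algebras on the blocks, and $J$ is the nilpotent ideal spanned by the $E_{ij}$ for strict pairs. Both summands are stable under $g$, and a matrix in $I(P)$ is invertible if and only if its $D$-part is. By (\ref{eq.action}), an orbit of strict pairs supports a line of fixed elements if the product in the statement is $1$, and no non-zero fixed element otherwise. So $g$ fixes $q^e$ elements of $J$.

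A fixed invertible element of $D$ is determined by its components $M_B$ on the chosen blocks. These are subject only to being invertible and satisfying $\gamma_B^{[2]}M_B=M_B\gamma_B$. The set of such $M_B$ is either empty or a coset of $Z(\gamma_B)$.
\end{proof}

We recall the formula for the order of a centralizer \cite[Chapter IV, \S2]{M}. For each partition $\lambda$ there is a polynomial $\alpha_\lambda\in\ZZ[x]$ with the following property. If $\gamma$ is an invertible matrix over $\FF_q$, then
\begin{equation}\label{eq.cent}
|Z(\gamma)|=\prod_o\alpha_{\lambda(o)}(q^{|o|}),
\end{equation}
where $o$ runs over the orbits of $z\mapsto z^q$ on the eigenvalues of $\gamma$, and $\lambda(o)$ lists the sizes of the Jordan blocks at any one eigenvalue in $o$.

\begin{lemma}\label{l.poly}
Fix $\sigma$ and a $\sigma$-invariant quasi-order $P$. The sum $\Phi(q)$ of the numbers $\phi(g,P)$, over all monomial matrices $g$ over $\FF_q$ with permutation $\sigma$, is a polynomial in $q$ on each residue class modulo $m_n$.
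\end{lemma}
\begin{proof}
Write $m=m_n$. Choose one position in each cycle of $\sigma$. For $a\in(\FF_q^\times)^r$, let $g_a$ be the monomial matrix with permutation $\sigma$ that has $t_i=a_k$ at the chosen position of the $k$-th cycle, and $t_i=1$ elsewhere. There are $(q-1)^{n-r}$ monomial matrices with permutation $\sigma$ and cycle products $a$. All are conjugate to $g_a$ by diagonal matrices, and the action of a diagonal matrix preserves $I(P)$. By Lemma \ref{l.roots},
$$\Phi(q)=(q-1)^{n-r}\sum_{a\in R(q)}\phi(g_a,P),\qquad R(q)=\{a\in(\FF_q^\times)^r\mid a_k^{m/l_k}=1\text{ for all }k\}.$$

Let $q\equiv q'\pmod m$ be powers of the primes $p$ and $p'$. Either $p=p'$, or neither of them divides $m$. In both cases, each divisor $l$ of $m$ has the same $p$-part and $p'$-part, which we denote by $l_p$. The groups $\mu$ and $\mu'$ of $m$-th roots of unity in $\overline\FF_q$ and $\overline\FF_{q'}$ are therefore cyclic of the same order. Choose an isomorphism $\theta:\mu\to\mu'$. It satisfies $\theta(z^q)=\theta(z)^{q'}$, and so it induces a bijection $R(q)\to R(q')$.

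We compare the data of Lemma \ref{l.fixed} for $g_a$ and $g_{\theta(a)}$, where $a\in R(q)$. The number $e$ is defined by multiplicative relations among the $a_k$, so it is the same for both. A cycle of $\sigma$ of length $l_k$ which meets $B$ meets it in a single cycle of $\sigma^{h_B}$. This cycle has length $l=l_k/h_B$, and the corresponding cycle product of $\gamma_B$ is $a_k$. Hence $\gamma_B$ is similar to the direct sum of the companion matrices of these polynomials $x^l-a_k$. In the same way, $\gamma_B^{[2]}$ is similar to the direct sum of the companion matrices of the $x^l-a_k^2$.

Since $a_k^{m/l_k}=1$, all roots of these polynomials lie in $\mu$. The companion matrix of such a polynomial has one Jordan block of size $l_p$ for each distinct root. So $\theta$ carries the Jordan forms of $\gamma_B$ and $\gamma_B^{[2]}$ for $g_a$ to those for $g_{\theta(a)}$, and it respects Frobenius orbits. Thus the similarity conditions in Lemma \ref{l.fixed} hold for both or for neither, and the partitions and orbit lengths in (\ref{eq.cent}) agree.

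Consequently, with $q$ fixed, each $a\in R(q)$ determines one polynomial whose value at every prime power $q'\equiv q\pmod m$ is $\phi(g_{\theta(a)},P)$. Summing over $a$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.porc}]
Let $\psi(g,P')$ be the number of invertible matrices fixed by $g$ whose quasi-order is exactly $P'$. By (\ref{eq.action}), it is $0$ unless $P'$ is invariant under the permutation $\sigma$ of $g$. Lemma \ref{l.mon} and Burnside's lemma give
$$n!\,(q-1)^nN_P(q)=\sum_g\sum_{P'\cong P}\psi(g,P').$$
For $\sigma$-invariant $P'$ we have $\phi(g,P')=\sum\psi(g,P'')$, the sum running over the $\sigma$-invariant quasi-orders $P''\subseteq P'$. By M\"obius inversion, $\psi(g,P')$ is an integer combination of the $\phi(g,P'')$, with coefficients that depend only on $\sigma$, $P'$ and $P''$. Lemma \ref{l.poly} now shows that on a given residue class modulo $m_n$ we have $N_P(q)=F(q)/(q-1)^n$ for some $F\in\QQ[x]$.

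Write $F/(x-1)^n=f+\rho$, where $f\in\QQ[x]$ and the rational function $\rho$ tends to $0$ at infinity. The numbers $\rho(q)=N_P(q)-f(q)$ have bounded denominators, so they vanish for all large $q$ in the class. If the class contains infinitely many prime powers, then $\rho=0$. If it contains only finitely many, a polynomial exists by interpolation.
\end{proof}

\begin{example}
We recover the case $n=2$ of \cite{WZ}. The diagonal matrices $g$ similar to $g^{[2]}$ are the identity and, when $q\equiv1\pmod3$, the two matrices whose entries are the two primitive cube roots of unity. If $\sigma$ is the transposition, the cycle product must be $1$. There are $q-1$ such matrices $g$, with centralizers of order $(q-1)^2$ for odd $q$ and $q(q-1)$ for even $q$. Dividing the sum of the centralizer orders by $2(q-1)^2$ gives
$$N_2(q)=\frac{q^2+2q-\varepsilon_2}{2}+\varepsilon_3,$$
where $\varepsilon_d=1$ if $q\equiv1\pmod d$, and $\varepsilon_d=0$ otherwise.
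\end{example}

\subsection*{Questions}

We close with three problems left open here.

{\bf Question 1.} For a number field with a non-trivial root of unity of odd order, what is the least dimension in which the Hasse principle fails for perfect evolution algebras? For $\QQ(\sqrt{-3})$ it is $6$.

{\bf Question 2.} What is the analogue of Theorem \ref{t.hasse} for global function fields? The proof of Proposition \ref{p.neg} uses ramification in cyclotomic extensions, which does not occur there.

{\bf Question 3.} Is the number of all evolution $\FF_q$-algebras of dimension $n$, perfect or not, a PORC function of $q$?

\end{document}
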